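\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\FIM}{\mathrm{FIM}}
\newcommand{\Pref}{\mathrm{Pref}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sep}{\#}

\title{Quadratic systems of equations over free inverse monoids are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20M18, 20F70, 03D35

\medskip
Keywords: quadratic equation, free inverse monoid, Munn tree, lifting problem, submonoid membership.
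\end{center}

\begin{abstract}
A system of equations is quadratic if no variable occurs in it more than twice. We prove that solvability of quadratic systems is undecidable in every free inverse monoid of rank at least two. Six equations suffice, and only one coefficient needs to vary. For systems, this answers a question of Deis, Meakin, and S\'enizergues (\emph{Equations in free inverse monoids}, 2007). Moreover, up to a coding of letters, every recursively enumerable language is the set of group values of one variable in a quadratic system.

The proof rests on a result about free groups: it is undecidable whether unknown elements can be chosen to satisfy finitely many conditions $z\in\{v_1,\ldots,v_r\}^*$, where $z$ and the $v_k$ are words in constants and unknowns.

In contrast, the problem of lifting a given group solution, which is DEXPTIME-complete in general, is solvable in polynomial time for quadratic systems.
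\end{abstract}

\section{Introduction}

Makanin showed that solvability of equations is decidable in free monoids and in free groups \cite{Mak77,Mak82}. Both problems were later placed in PSPACE \cite{Pla04,Gut00}, and the solutions of a system over a free group are known to form an EDT0L language \cite{CDE16}. One class of systems has always been much easier to handle than the rest. A system is \emph{quadratic} if every variable occurs in it at most twice. Over a free monoid, such a system is solved by Nielsen transformations, which never make it longer; see \cite{RD99}. Over a free group, a quadratic equation describes a surface, and solvability is NP-complete \cite{CE81,KLMT10}. Quadratic systems are therefore the usual first target when equations are studied in a new structure; \cite{DNT26} is a recent example.

Free inverse monoids lie between free monoids and free groups. By the work of Scheiblich \cite{Sch73} and Munn \cite{Munn74}, an element consists of an element of the free group together with a finite subtree of the Cayley graph. Rozenblat \cite{Roz85} proved that solvability of general systems is undecidable, and attention then turned to restricted classes. Deis, Meakin, and S\'enizergues \cite{DMS07} named one-variable equations and quadratic equations as open cases. They also showed that the \emph{lifting problem} is decidable: given a system and a solution in the free group, does it come from a solution in the free inverse monoid? Diekert, Martin, S\'enizergues, and Silva \cite{DMSS17} proved that this problem is DEXPTIME-complete, enlarged the class of decidable one-variable systems, and asked for further decidable classes.

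Quadratic systems are a natural candidate, because the usual tools for lower bounds are unavailable. An equation $X=Y$ does not provide an extra occurrence of $X$, since it uses one up. The equation $Z=\ov Z$, which makes $Z$ idempotent, uses up both. So each variable seems to carry an uncontrolled group element, which displaces everything written to its right.

In this paper we show that quadratic systems are nevertheless as hard as arbitrary ones. Theorem~\ref{thm:main} states that their solvability is undecidable in every rank at least two, already for six equations. Theorem~\ref{thm:re} states that they define all recursively enumerable languages, up to a coding of letters. Neither the rank nor the number of occurrences can be lowered (Remark~\ref{rem:sharp}). The difficulty lies in finding the group solution: by Theorem~\ref{thm:lift}, lifting a given one takes only polynomial time. We do not settle the case of a single quadratic equation.

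The proof has two parts. In Section~\ref{sec:mem} we encode computations by two unknown words, each of which serves as a lookup table for the other. The lookups are expressed by membership in submonoids of a free group whose generators contain the unknowns. This gives an undecidability result for free groups that may be of separate interest (Corollary~\ref{cor:group}). In Section~\ref{sec:main} we express such a membership by one quadratic equation. The uncontrolled group elements are removed by a counting argument: two marked edges have to travel in opposite directions, while every available move changes a count in the same direction.

Some ingredients are borrowed. Reading equations as inclusions between unions of translated trees, and controlling an alphabet by a recursive inclusion, come from \cite{DMSS17}. The recording of the states of an automaton by extra free generators is a known device; see Lohrey and Steinberg \cite{LS10}.

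\section{Preliminaries and notation}

\paragraph{Words and free groups.}
Let $A$ be a finite alphabet with an involution $a\mapsto\ov a$ without fixed points. The free group $F(A)$ is the quotient of $A^*$ by the relations $a\ov a=1$, and its \emph{rank} is $|A|/2$. We identify its elements with reduced words, and $\Pref(x)$ is the set of prefixes of the reduced word $x$. The Cayley graph of $F(A)$ is a tree. The nonempty prefix-closed sets are its subtrees containing $1$. We write $\{v_1,\ldots,v_r\}^*$ for the submonoid generated by $v_1,\ldots,v_r$.

If $\Sigma$ is an alphabet without involution, then $F(\Sigma)$ and $\FIM(\Sigma)$ refer to the alphabet $\Sigma\cup\ov\Sigma$. Words in $\Sigma^*$ are called \emph{positive}, and $\ab:F(\Sigma)\to\Z^\Sigma$ is the vector of exponent sums. We use the following fact, which holds because no letter $\sep$ can cancel.
\begin{equation}\label{eq:unique}
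\parbox{0.82\textwidth}{If $\sep\notin\Delta$ and $k_0,\ldots,k_n\in F(\Delta)$, then the group element $k_0\sep k_1\cdots\sep k_n$ determines the sequence $(k_0,\ldots,k_n)$.}
\end{equation}

\paragraph{Free inverse monoids.}
The elements of $\FIM(A)$ are the pairs $s=(P,g)$ where $P\subseteq F(A)$ is finite and prefix-closed and $g\in P$. We call $T(s)=P$ the \emph{tree} and $\eta(s)=g$ the \emph{value} of $s$. The operations are
\[
(P,g)(Q,h)=(P\cup gQ,gh),\qquad \ov{(P,g)}=(g^{-1}P,g^{-1}).
\]
A letter $a$ stands for $(\{1,a\},a)$. Thus the tree of a word is the set of vertices that it visits, and a reduced word $g$ stands for $(\Pref(g),g)$. Every map from $\Sigma$ to an inverse monoid extends to a morphism on $\FIM(\Sigma)$.

\paragraph{Equations.}
An equation is a pair $U=V$ of words over $A$ and symbols $X,\ov X$, where $X$ is a variable. A solution $\sigma$ maps the variables to $\FIM(A)$ so that $\sigma(U)=\sigma(V)$. When $\sigma$ is understood, we write $T(U)$ and $\eta(U)$ for the tree and the value of $\sigma(U)$. A system is \emph{quadratic} if, for each variable $X$, the symbols $X$ and $\ov X$ together occur at most twice in the whole system.

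\paragraph{Pieces.}
If $U=U_1\cdots U_n$, then $T(U)$ is the union of the trees $u\,T(U_i)$ with $u=\eta(U_1\cdots U_{i-1})$. We call such a tree a \emph{piece} with \emph{base point} $u$. For a factor $U_i=\ov W$ we write the piece as $u\,T(W)$, and its base point is then $u=\eta(U_1\cdots U_i)$. The pieces form a connected subgraph containing all vertices of the tree $T(U)$. Hence every edge of $T(U)$ is an edge of some piece.

\paragraph{Inclusions.}
For a letter $m$ we put $[m]=m\ov m$. This element has the same tree as $m$ and has value $1$. We write
\[
U\sqsubseteq V
\]
for the equation $UR=V$, where $R$ is a new variable that occurs nowhere else. It can be solved for $R$ if and only if $T(U)\subseteq T(V)$. Indeed, $T(U)\subseteq T(UR)$, and conversely one can take $R=\ov UV$.

\section{Lifting solutions of quadratic systems}\label{sec:lift}

This section is not needed for the main theorem, but it shows the mechanism on which that theorem depends. In a quadratic system, a vertex covered by one occurrence of a variable reappears at only one other place, so it can be followed along a path.

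We use the theorem of Benois \cite{Ben69,BS86}: given a finite automaton whose transitions are labelled by words, and a word $w$, one can decide in polynomial time whether some accepting path has a label equal to $w$ in $F(A)$.

\begin{theorem}\label{thm:lift}
The following problem can be decided in polynomial time.

{\bf Input.} A quadratic system $\cS$ over $\FIM(A)$ and a solution $\gamma$ of $\cS$ in $F(A)$, given by reduced words.

{\bf Question.} Does $\cS$ have a solution $\sigma$ in $\FIM(A)$ with $\eta\circ\sigma=\gamma$?
\end{theorem}

\begin{proof}
For a side $s$ of an equation, let $s^\circ$ be the other side. Let $M_s$ be the tree of the word obtained from $s$ by replacing each $X$ by $\gamma(X)$. Every occurrence $\omega$ of a variable $X_\omega$ in $s$ has a base point $u_\omega\in M_s$, which depends only on $\gamma$. A lifting amounts to a choice of finite nonempty prefix-closed sets $P_X$ such that the trees
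\[
T_s=M_s\cup\bigcup_{\omega\text{ in }s}u_\omega P_{X_\omega}
\]
satisfy $T_s=T_{s^\circ}$ for all $s$. We need not require $\gamma(X)\in P_X$, because adding $\Pref(\gamma(X))$ to $P_X$ changes no $T_s$.

A \emph{task} is a pair $(s,x)$ with $x\in F(A)$. It is \emph{initial} if $x\in M_{s^\circ}$. It is \emph{closed} if $x\in M_s$ or if $s$ contains a variable that occurs only once in $\cS$. If $\omega$ in $s$ and $\omega'$ in $t$ are the two occurrences of one variable, then there is a \emph{move}
\[
(s,x)\longrightarrow(t^\circ,\,u_{\omega'}u_\omega^{-1}x).
\]
We claim that a lifting exists if and only if every initial task starts a finite sequence of moves whose last task is closed or repeats an earlier one.

Suppose that a lifting exists. An initial task satisfies $x\in T_s$. If $x\in T_s$ and $(s,x)$ is not closed, then $x\in u_\omega P_{X_\omega}$ for some $\omega$ in $s$. The corresponding move leads to $(t^\circ,x')$ with $x'\in T_t=T_{t^\circ}$. As the trees are finite, we reach a closed task or a repetition.

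Conversely, fix such a sequence for every initial task, and start with $P_X=\{1\}$. For each move from $(s,x)$ through $\omega$, add $\Pref(u_\omega^{-1}x)$ to $P_{X_\omega}$. If the last task $(s,x)$ is closed and $x\notin M_s$, do the same for an occurrence $\omega$ in $s$ of a variable that occurs only once. Every task $(s,x)$ in our sequences now satisfies $x\in T_s$. It also satisfies $x\in T_{s^\circ}$, either because it is initial or because of the move that leads to it. Each addition puts into a tree $T_s$ a geodesic from a point of $M_s$ to the vertex $x$ of a task $(s,x)$ or $(s^\circ,x)$. All these vertices, and all of $M_s$, lie in the prefix-closed set $T_{s^\circ}$. Hence $T_s\subseteq T_{s^\circ}$ for all $s$, which proves the claim.

Consider the automaton whose states are the sides, with a transition from $s$ to $t^\circ$ labelled $u_\omega u_{\omega'}^{-1}$ for each kind of move. The task $(s,x)$ leads to $(t,y)$ if and only if some path from $s$ to $t$ has label $xy^{-1}$. It leads to a repetition if and only if some state reachable from $s$ has a nonempty closed path with label $1$. The sets $M_s$ have polynomial size, so Benois' theorem completes the proof.
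\end{proof}

\section{Membership systems over free groups}\label{sec:mem}

\begin{definition}
A tuple $(v_1,\ldots,v_r)$ in $F(\Sigma)$ is \emph{pointed} if no nonempty sum of the vectors $\ab(v_k)$, with repetitions allowed, is zero.

A \emph{membership system} over $\Sigma$ consists of unknowns $g_i$, a \emph{range} $D_i\subseteq\Sigma$ for each of them, and finitely many conditions
\[
z\in\{v_1,\ldots,v_r\}^*,
\]
where $z$ and the \emph{generators} $v_k$ are words over $\Sigma\cup\ov\Sigma$ and the unknowns. An \emph{assignment} gives each $g_i$ a value in $D_i^*$. It is a \emph{solution} if all conditions hold in $F(\Sigma)$.

The system is \emph{admissible} if, under every assignment and in every condition, $z$ is a reduced word and $(v_1,\ldots,v_r)$ is pointed.
\end{definition}

\begin{theorem}\label{thm:mem}
Let $L\subseteq\Gamma^*$ be recursively enumerable. There is an admissible membership system with two conditions and three unknowns $g_0,g_1,x$, where $x$ has range $\Gamma$, such that $w\in L$ if and only if there is a solution with $x=w$. The unknown $x$ occurs once in each condition, on its left-hand side.
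\end{theorem}

\begin{proof}
\emph{The machine.} A queue automaton, or Post machine, has finitely many transitions of the form $p\,y\,w\to q\,w\,t$. Here $p,q$ are states, $y$ is a queue symbol, $t$ is a fixed word, and $w$ is the rest of the queue. These machines simulate Turing machines \cite{Post43,Man74}. So there is one, with an end marker $\dashv$ and a state $q_f$ without transitions, such that $w\in L$ if and only if $q_f$ can be reached from $q_0\,w\dashv$.

We add a queue symbol $\square$ and a state $q_f'$. A \emph{rule} $(\ell,q,t)$ rewrites a word $\ell w$ into its \emph{successor} $qwt$. We use the rules
\begin{itemize}
\item $(py,\;q,\;t\,\square\square)$ for each transition $p\,y\,w\to q\,w\,t$;
\item $(p\,\square,\;p,\;\square\square)$ for each state $p\notin\{q_f,q_f'\}$;
\item $(q_f,q_f',1)$ and $(q_f',q_f,1)$.
\end{itemize}
The symbols $\square$ merely circulate through the queue, so $q_f$ is reachable under these rules exactly when it was reachable before. A \emph{configuration} is a state followed by a nonempty word of queue symbols, and successors of configurations are configurations. Rules of the first two kinds increase the length. In every rule, $|\ell|\le 2$ and $q$ differs from the last letter of $\ell$. Let $B$ be the set of all states and queue symbols, and put $c=q_0\,x\dashv$.

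\emph{The system.} Take two separators $\sep_0,\sep_1$, and let $g_i$ have range $D_i=B\cup\{\sep_i\}$. A \emph{block} of $g_i$ is a word $k\in B^*$ such that $\sep_ik\sep_i$ is a factor of $\sep_ig_i$. Take also \emph{control letters}: one letter $e_0$, and letters $e_\rho,f_\rho$ for each rule $\rho$.

For $i\in\{0,1\}$ and $j=1-i$, condition $i$ says that $e_0\,c\,\sep_i\,g_i\,\ov{e_0}$ lies in the submonoid with the following generators, where $\rho=(\ell,q,t)$ runs through the rules and $d$ through $D_j$:
\[
\begin{array}{lll}
\text{(a)}\ \ e_0\,\ell\,\ov q\,\ov{\sep_j}\,\ov{e_\rho},\qquad &
\text{(b)}\ \ e_\rho\,\ov d\,\ov{e_\rho},\qquad &
\text{(c)}\ \ e_\rho\,\sep_j\,g_j\,\ov{f_\rho},\\[4pt]
\text{(d)}\ \ f_\rho\,\ov d\,\ov{f_\rho}, &
\text{(e)}\ \ f_\rho\,\ov{\sep_j}\,\ov t\,\sep_i\,\ov{e_0}. &
\end{array}
\]

\emph{Admissibility.} The left-hand side is reduced under every assignment. Suppose that a sum of exponent vectors of generators is zero. Since $g_j$ does not contain $\sep_i$, counting $\sep_i$ shows that type (e) does not occur. Counting the letters $f_\rho$ then excludes type (c), and counting $e_0$ excludes type (a). Each generator of type (b) or (d) has total exponent sum $-1$, so the sum is empty.

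\emph{Products of generators.} Fix an assignment. Each generator has the form $y\,\lambda\,\ov{y'}$, with control letters $y,y'$ and a word $\lambda$ free of control letters. We view it as a transition from $y$ to $y'$ with label $\lambda$. Suppose that condition $i$ holds, and cut the product of generators into maximal paths. This gives
\[
c\,\sep_ig_i=\ov{e_0}\,(y_1\Lambda_1\ov{y_1'})\cdots(y_n\Lambda_n\ov{y_n'})\,e_0,
\qquad y_\nu'\ne y_{\nu+1}.
\]
If $y_\nu=y_\nu'$, then $\Lambda_\nu\ne1$, because the generators are pointed. Delete $\ov{e_0}y_1$ if $y_1=e_0$, and delete $\ov{y_n'}e_0$ if $y_n'=e_0$. No two of the remaining control letters can cancel. The left-hand side contains none, so none remains. Hence the product is a single path from $e_0$ to $e_0$.

A path that returns to $e_0$ for the first time has the shape (a)(b)$^*$(c)(d)$^*$(e) for one rule $(\ell,q,t)$. The labels of such paths are the elements $k\sep_i$ with $k\in F(D_j)$ for which there are $u,u'\in D_j^*$ such that
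\begin{equation}\label{eq:lookup}
\sep_jg_j=u\;\sep_j\;(q\,\ell^{-1}k\,t)\;\sep_j\;u'.
\end{equation}
Thus condition $i$ holds if and only if $c\,\sep_ig_i=k_1\sep_i\cdots k_n\sep_i$, where each $k_\nu\in F(D_j)$ satisfies (\ref{eq:lookup}) for some rule and some $u,u'$.

\emph{From a computation to a solution.} Let $x=w\in L$, and let $c=c_0\to\cdots\to c_n$ be a computation that ends in the state $q_f$. Let $c_{n+1}$ be the successor of $c_n$, so that $c_n$ is in turn a successor of $c_{n+1}$. Put $g_i=c_0\sep_i\cdots c_{n+1}\sep_i$ for $i=0,1$. Each $c_\nu$ has a successor that is a block of $g_j$, so it satisfies (\ref{eq:lookup}). Both conditions hold.

\emph{From a solution to a computation.} Consider a solution with $x=w$, and let $k$ be a configuration that equals $c$ or is a block of $g_i$. By (\ref{eq:unique}), $k$ is one of the $k_\nu$, so it satisfies (\ref{eq:lookup}). By (\ref{eq:unique}) again, $k'=q\ell^{-1}kt$ is a block of $g_j$. In particular, $k'$ is positive.

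Suppose that $\ell$ is not a prefix of $k$. Since $|k|\ge2\ge|\ell|$, the reduced form of $\ell^{-1}k$ begins with the inverse of the last letter of $\ell$ and ends with a positive letter. Neither $q$ nor $t$ causes any cancellation, so $k'$ is not positive. This is a contradiction. Hence $k'$ is a successor of $k$.

Starting from $c$ and alternating between the two conditions, we obtain an infinite computation that consists of $c$ and of blocks of $g_0$ and $g_1$. Its configurations have bounded length, so it reaches $q_f$. Thus $w\in L$.
\end{proof}

The requirement $g_i\in D_i^*$ is itself a membership condition, and $F(\Sigma)$ embeds in every free group of rank at least two. Taking an undecidable $L$, we obtain the following.

\begin{corollary}\label{cor:group}
Let $F(A)$ have rank at least two. The following problem is undecidable.

{\bf Input.} Four conditions $z\in\{v_1,\ldots,v_r\}^*$, where $z$ and the $v_k$ are words in constants and two unknowns.

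{\bf Question.} Can the unknowns be chosen in $F(A)$ so that all conditions hold?
\end{corollary}

\section{Solving quadratic systems}\label{sec:main}

Throughout this section, $A$ is a fixed alphabet of rank at least two. We fix letters $a,b\in A$ with $b\notin\{a,\ov a\}$. The following is our main result.

\begin{theorem}\label{thm:main}
The following problem is undecidable.

{\bf Input.} A quadratic system $\cS$ of six equations.

{\bf Question.} Does $\cS$ have a solution in $\FIM(A)$?

Moreover, it remains undecidable for systems that are fixed apart from one coefficient, which occurs twice.
\end{theorem}

\begin{theorem}\label{thm:re}
Let $L\subseteq\Gamma^*$ be recursively enumerable. There are an injective homomorphism $\varphi:\Gamma^*\to F(A)$, a quadratic system $\cS$ of eight equations, and a variable $X$ such that
\[
\{\eta(\sigma(X))\mid\sigma\text{ solves }\cS\text{ in }\FIM(A)\}=\varphi(L).
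\]
\end{theorem}

We write the equations over a large alphabet $\Sigma$ and then replace its letters by words over $A$. Section~\ref{sec:code} describes this code. Sections~\ref{sec:copy} and~\ref{sec:gen} give the two kinds of equations that we use, and Section~\ref{sec:finish} assembles them.

\subsection{Coding the letters}\label{sec:code}

The \emph{height} $\hgt(x)$ of $x\in F(A)$ is its exponent sum in $b$. An \emph{$a$-edge} is an edge of the Cayley graph from some $x$ to $xa$, and its height is $\hgt(x)$. The group acts freely on the $a$-edges by left multiplication, and an element $h$ shifts all heights by $\hgt(h)$.

Let $N\ge2$ be an integer, to be chosen later. Let $S$ be a set of $N|\Sigma|$ distinct powers of two. A nonzero difference of two powers of two determines both of them, so:
\begin{equation}\label{eq:sidon}
\text{for each $d\ne0$ there is at most one $n\in S$ with $n+d\in S$.}
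\end{equation}
Partition $S$ into sets $S_c$ of size $N$, one for each $c\in\Sigma$. The \emph{code} of $c$ is the word
\[
\prod_{n\in S_c}b^n\,a\,\ov b^{\,n},
\]
with the factors in increasing order of $n$. The elements $b^nab^{-n}$ generate a free group freely, and hence so do the codes. From now on, a letter of $\Sigma$ in an equation over $\FIM(A)$ stands for its code, and $F(\Sigma)$ is regarded as a subgroup of $F(A)$. All its elements have height $0$. The tree $T(c)$ has exactly one $a$-edge of each height in $S_c$, and no other $a$-edges.

For $\Delta\subseteq\Sigma$, we say that $s\in\FIM(A)$ is \emph{supported by} $\Delta$ if the height of every $a$-edge of $T(s)$ lies in $\bigcup_{c\in\Delta}S_c$. The elements that are supported by $\Delta$ and have their value in $F(\Sigma)$ are closed under products and inverses.

Since $N\ge2$, property (\ref{eq:sidon}) has the following consequence.
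\begin{equation}\label{eq:rigid}
\text{If all $a$-edges of $x\,T(c)$ have their heights in $S$, then $\hgt(x)=0$.}
\end{equation}

\subsection{Copying a value}\label{sec:copy}

A quadratic system cannot reuse a variable. The next lemma shows that it can reuse the value of a variable whose tree is under control. Let $m,m'\in\Sigma$ be distinct letters, called \emph{markers}, and consider the inclusion
\begin{equation}\label{eq:copy}
\prod_{j=1}^{n}\bigl(G_{2j-1}\,[m']\,\ov{G_{2j}}\,[m]\bigr)\ \sqsubseteq\ [m]\,X\,[m'].
\end{equation}
We call the variables $G_j$ the \emph{copies} of $X$.

\begin{lemma}\label{lem:copy}
Let $\sigma$ satisfy (\ref{eq:copy}) in $\FIM(A)$. Suppose that $\eta(X)=g\in F(\Sigma)$ and that $X$ is supported by a set $\Delta$ containing neither marker. Then every $G_j$ has value $g$ and is supported by $\Delta\cup\{m,m'\}$.
\end{lemma}

\begin{proof}
The right-hand side has the pieces $T(m)$, $T(X)$, and $g\,T(m')$. So it is supported by $\Delta\cup\{m,m'\}$. Let $x\,T(m')$ be a piece on the left. By (\ref{eq:rigid}) we have $\hgt(x)=0$. An $a$-edge of this piece therefore has its height in $S_{m'}$, and the only $a$-edge of that height on the right is the corresponding edge of $g\,T(m')$. Hence $x=g$. In the same way, every piece $x\,T(m)$ on the left has $x=1$.

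Thus all $G_j$ have value $g$ and base point $1$. Their trees are contained in the tree of the right-hand side.
\end{proof}

\subsection{Expressing membership in a submonoid}\label{sec:gen}

Let $z$ and $v_k,v_k'$, for $1\le k\le r$, be words in constants and variables. Take new variables $Y_1,\ldots,Y_r$ and a set $\Theta=\{m_0,m_1,m_1',\ldots,m_r,m_r'\}$ of $2r+1$ markers. We consider the inclusion $U\sqsubseteq V$, where
\begin{equation}\label{eq:gen}
\begin{aligned}
U&=\prod_{k=1}^r\bigl([m_k']\,Y_k\,[m_k]\bigr)\cdot z\,[m_0],\\
V&=[m_0]\cdot\prod_{k=1}^r\bigl([m_k]\,v_k\,Y_k\,\ov{v_k'}\,[m_k']\bigr).
\end{aligned}
\end{equation}
The markers around $Y_k$ appear in opposite orders on the two sides. This will force $Y_k$ to be idempotent without using a third occurrence.

\begin{lemma}\label{lem:gen}
Let $N>r(r+1)$, and let $\sigma$ satisfy $U\sqsubseteq V$ in $\FIM(A)$. Suppose that
\begin{enumerate}
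\item $\eta(v_k)=\eta(v_k')\in F(\Sigma)$ for all $k$, and the tuple of these values is pointed;
\item all $v_k$ and $v_k'$ are supported by a set $\Delta$ disjoint from $\Theta$.
\end{enumerate}
Then $\eta(z)\in\{\eta(v_1),\ldots,\eta(v_r)\}^*$, and $z$ is supported by $\Delta\cup\Theta$.
\end{lemma}

\begin{proof}
Put $w_k=\eta(v_k)$ and $y_k=\eta(Y_k)$. For $0\le k\le r$ let
\[
\alpha_k=y_1\cdots y_k,\qquad \beta_k=(w_1y_1w_1^{-1})\cdots(w_ky_kw_k^{-1}).
\]
These two elements have the same height $o_k$. Let $O=\{o_0,\ldots,o_r\}$. The base points of the pieces are as follows.
\[
\begin{array}{c|ccccc}
 & [m_k] & [m_k'] & Y_k & v_k & \ov{v_k'}\\ \hline
\text{in }U & \alpha_k & \alpha_{k-1} & \alpha_{k-1} & & \\
\text{in }V & \beta_{k-1} & \beta_k & \beta_{k-1}w_k & \beta_{k-1} & \beta_k
\end{array}
\]
The piece $[m_0]$ of $V$ has base point $1$. The element
\[
h_k=\alpha_{k-1}\,w_k^{-1}\,\beta_{k-1}^{-1}
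\]
has height $0$, and it maps the piece of $Y_k$ in $V$ onto the piece of $Y_k$ in $U$.

\emph{Step 1: a count that is insensitive to the $y_k$.}
The set $O$ has at most $r(r+1)$ nonzero differences. By (\ref{eq:sidon}) and the choice of $N$, we can therefore pick $n_c\in S_c$ for each $c\in\Sigma$ so that
\begin{equation}\label{eq:generic}
n_c+o=n+o'\ \text{ with } n\in S \text{ and } o,o'\in O\quad\Longrightarrow\quad o=o' \text{ and } n=n_c.
\end{equation}
For $x\in F(A)$, take a walk from $1$ to $x$. Let $\delta_c(x)$ be the number of times that it crosses an $a$-edge with height in $n_c+O$ forwards, minus the number of times that it does so backwards. This does not depend on the walk, because the Cayley graph is a tree. We obtain a map $\delta:F(A)\to\Z^\Sigma$ with two properties.
\begin{itemize}
\item The difference $\delta(xy)-\delta(x)$ depends only on $y$ and $\hgt(x)$. In particular, $\delta(hy)=\delta(h)+\delta(y)$ if $\hgt(h)=0$.
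\item If $\hgt(x)\in O$ and $w\in F(\Sigma)$, then $\delta(xw)=\delta(x)+\ab(w)$. Indeed, by (\ref{eq:generic}), the code of a letter $c'$ read from a height in $O$ contributes $1$ to $\delta_{c'}$ and $0$ to the other coordinates.
\end{itemize}
In passing from $\beta_{k-1}$ to $\beta_k$, the contributions of $w_k$ and $w_k^{-1}$ cancel. The contribution of $y_k$ is the same as in passing from $\alpha_{k-1}$ to $\alpha_k$. By induction,
\begin{equation}\label{eq:balance}
\delta(\alpha_k)=\delta(\beta_k)\qquad(0\le k\le r).
\end{equation}
From $h_k\beta_{k-1}w_k=\alpha_{k-1}$ we now get $\delta(h_k)=-\ab(w_k)$. As the $w_k$ are pointed,
\begin{equation}\label{eq:nonzero}
\delta(h)\ne0\ \text{ for every nonempty product $h$ of the elements $h_k$.}
\end{equation}

\emph{Step 2: following an edge.}
Let $\varepsilon$ be an $a$-edge of $T(U)$. It lies in some piece of $V$. If this is the piece of $Y_k$, then $h_k\varepsilon$ is an $a$-edge of $T(U)$, and we repeat the argument with that edge. No edge is met twice, since otherwise a nonempty product of the $h_k$ would be $1$, contrary to (\ref{eq:nonzero}). As $T(U)$ is finite, the process stops. So there is a product $h$ of the $h_k$, possibly empty, such that $h\varepsilon$ lies in a piece of $V$ belonging to a marker, to some $v_k$, or to some $\ov{v_k'}$. The edge $h\varepsilon$ has the same height as $\varepsilon$.

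\emph{Step 3: following a marker.}
Let $m\in\Theta$, and let $x$ and $x'$ be the base points of $[m]$ in $U$ and in $V$. Suppose that $\hgt(x)=o\in O$. Apply Step~2 to the $a$-edge $\varepsilon$ of $x\,T(m)$ with height $n_m+o$.

The piece in which $h\varepsilon$ lies has its base point at some height $o'\in O$. Its $a$-edges have heights $n+o'$ with $n\in S$. By (\ref{eq:generic}), we have $o'=o$, and the relevant $n$ is $n_m$. Since $m\notin\Delta$, this piece is $x'\,T(m)$. The tree $T(m)$ has only one $a$-edge of height $n_m$, so
\[
hx=x'.
\]

\emph{Step 4: the $Y_k$ are idempotent.}
Apply Step~3 to $m_k$ and to $m_k'$. We get products $h$ and $h'$ with
\[
h\,\alpha_k=\beta_{k-1},\qquad h'\alpha_{k-1}=\beta_k.
\]
By (\ref{eq:balance}),
\[
\delta(hh')=\delta(\beta_{k-1})-\delta(\alpha_k)+\delta(\beta_k)-\delta(\alpha_{k-1})=0.
\]
By (\ref{eq:nonzero}), both products are empty. Thus $\alpha_k=\beta_{k-1}$ and $\beta_k=\alpha_{k-1}$ for all $k\ge1$. Since $\alpha_0=\beta_0=1$, all $\alpha_k$ and $\beta_k$ equal $1$. Consequently $O=\{0\}$ and $h_k=w_k^{-1}$.

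\emph{Step 5: conclusion.}
All pieces in which Step~2 can stop now have base point $1$. Hence $U$ is supported by $\Delta\cup\Theta$. So is $z$, because its base point is $\alpha_r=1$.

The piece $[m_0]$ of $U$ has base point $\eta(z)$, and (\ref{eq:rigid}) gives $\hgt(\eta(z))=0$. So Step~3 applies to $m_0$. It gives a product $h$ of the elements $w_k^{-1}$ with $h\,\eta(z)=1$. Therefore $\eta(z)$ is a product of the $w_k$.
\end{proof}

The converse is needed only over $\Sigma$, before the letters are coded.

\begin{lemma}\label{lem:genconv}
Let the variables in $z$, $v_k$, and $v_k'$ be given values in $\FIM(\Sigma)$ such that $T(z)=\Pref(\eta(z))$, $\eta(v_k)=\eta(v_k')$ for all $k$, and $\eta(z)\in\{\eta(v_1),\ldots,\eta(v_r)\}^*$. Suppose that $m_0$ does not occur in $\eta(z)$. Then the $Y_k$ can be chosen so that $U\sqsubseteq V$ holds in $\FIM(\Sigma)$.
\end{lemma}

\begin{proof}
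Put $w_k=\eta(v_k)$, and write $\eta(z)=w_{k_1}\cdots w_{k_n}$. Let $x_j=w_{k_{j+1}}\cdots w_{k_n}$, so that $x_0=\eta(z)$ and $x_n=1$. Give $Y_k$ the value $1$ and the tree
\[
\{1\}\cup\bigcup_{j\,:\,k_j=k}\Pref(x_jm_0).
\]
Then $T(U)$ is the prefix closure of the markers $m_k,m_k'$ for $k\ge1$ and of the elements $x_jm_0$ for $0\le j\le n$.

The tree $T(V)$ contains all markers, including $m_0=x_nm_0$. For $j\ge1$ it contains $w_{k_j}x_jm_0=x_{j-1}m_0$. As it is prefix-closed, it contains $T(U)$.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:main} and~\ref{thm:re}}\label{sec:finish}

\begin{proposition}\label{prop:red}
From an admissible membership system with unknowns $g_1,\ldots,g_n$ and $p$ conditions, one can construct a code and a quadratic system $\cS$ of $2n+p$ equations over $\FIM(A)$, with variables $X_1,\ldots,X_n$ among others, that have the following property. The tuples $(\eta(X_1),\ldots,\eta(X_n))$ arising from solutions of $\cS$ are exactly the codes of the solutions of the membership system.
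\end{proposition}

\begin{proof}
We enlarge $\Sigma$ by new letters, so that each of the following inclusions has its own markers. Each also has its own variables $Y_k$.
\begin{itemize}
\item For each $i$, the \emph{range inclusion} is (\ref{eq:gen}) with $z=X_i$ and with $v_k=v_k'$ running through the letters of $D_i$.
\item For each $i$, the \emph{copy inclusion} is (\ref{eq:copy}) with $X=X_i$ and with enough copies for the next item.
\item For each condition $z\in\{v_1,\ldots,v_r\}^*$, the \emph{condition inclusion} is (\ref{eq:gen}), where $v_k'$ is a second instance of the word $v_k$. Every occurrence of an unknown $g_i$ in $z$, $v_k$, or $v_k'$ is replaced by a copy of $X_i$, and no copy is used twice.
\end{itemize}
Choose $N\ge2$ with $N>r(r+1)$ for every $r$ that appears, and replace all letters by their codes. The result is $\cS$.

This system is quadratic. Each $Y_k$ occurs twice in its own inclusion. Each $X_i$ occurs once in its range inclusion and once in its copy inclusion. Each copy occurs once in a copy inclusion and at most once elsewhere. The variable hidden in each sign $\sqsubseteq$ occurs once.

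Let $\sigma$ be a solution of $\cS$. The letters of $D_i$ form a pointed tuple, so Lemma~\ref{lem:gen} applies to the range inclusions. It shows that $g_i=\eta(X_i)$ lies in $D_i^*$, and that $X_i$ is supported by $D_i$ and the markers of its range inclusion. By Lemma~\ref{lem:copy}, all copies of $X_i$ have value $g_i$, and they are supported by $D_i$ and the markers of the range and copy inclusions.

Now consider a condition inclusion. Its words $z$, $v_k$, and $v_k'$ have the values prescribed by the assignment $(g_i)$. The values of the generators are pointed, by admissibility. The words $v_k$ and $v_k'$ are supported by letters that are not markers of this inclusion. By Lemma~\ref{lem:gen}, the condition holds. So $(g_i)$ is a solution of the membership system.

Conversely, let $(g_i)$ be a solution of the membership system. We first solve the uncoded equations in $\FIM(\Sigma)$. Set $X_i$ and all its copies equal to $(\Pref(g_i),g_i)$. The two sides of each copy inclusion then have the same tree. In every other inclusion, $z$ becomes a reduced word without markers, so Lemma~\ref{lem:genconv} provides the $Y_k$. The morphism $\FIM(\Sigma)\to\FIM(A)$ that sends each letter to its code maps this solution to a solution of $\cS$.
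\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
Apply Proposition~\ref{prop:red} to the system of Theorem~\ref{thm:mem}. It has three unknowns and two conditions, so we obtain eight equations. Let $X$ be the variable corresponding to $x$, and let $\varphi$ be the code.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an undecidable recursively enumerable language $L$. Given $w\in\Gamma^*$, substitute $w$ for $x$ in the system of Theorem~\ref{thm:mem}. The result is admissible and has two unknowns and two conditions. Proposition~\ref{prop:red} turns it into six equations, which have a solution if and only if $w\in L$. The alphabet $\Sigma$, the number $N$, and the code do not depend on $w$. So the equations depend on $w$ only through its code, which occurs once in each of the two condition inclusions.
\end{proof}

\begin{remark}\label{rem:sharp}
Neither the rank nor the number of occurrences can be lowered in Theorem~\ref{thm:main}.

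In rank one, an element is an interval of integers containing $0$ with a marked point. The operations are definable in Presburger arithmetic, so all systems are decidable.

If every variable occurs only once, then the equations can be treated separately. An equation with variables on both sides has a solution in the group, and this solution lifts, since every task in the proof of Theorem~\ref{thm:lift} is closed. If one side is constant, then all pieces of the other side lie in a given finite tree, and there are only finitely many candidates to check.
\end{remark}

\subsection*{Conclusion and directions for future research}

Restricting each variable to two occurrences makes the lifting problem tractable, but it does not make solvability decidable. Quadratic systems over free inverse monoids therefore behave quite differently from their counterparts over free monoids and free groups. In particular, there is no computable bound on the size of their smallest solutions. The following questions remain open.

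\begin{itemize}
\item Is solvability of a single quadratic equation decidable? More generally, what is the least number of equations for which Theorem~\ref{thm:main} holds? Our two condition inclusions cannot simply be merged, because their generators, taken together, are not pointed.
\item Does Corollary~\ref{cor:group} remain true with subgroups in place of submonoids? Our lookups depend on the fact that a generator cannot be used backwards.
\item What is the complexity of the lifting problem if each variable may occur three times?
\end{itemize}

\end{document}
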